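\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Weakly Krull semigroup rings]
{An elementary proof of the characterization of weakly Krull semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{$2010$ Mathematics Subject Classification : 13A15, 13F05, 20M25}
\thanks{Words and phrases : Semigroup ring, group ring, weakly Krull domain, UMT-domain}


\begin{abstract}
Let $D$ be an integral domain and $\Gamma$ be a nonzero torsion-free monoid with quotient group $G$.
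By a theorem of Chang, Fadinger and Windisch, $D[\Gamma]$ is weakly Krull exactly when both $D$ and $\Gamma$
are weakly Krull and UMT, and $G$ is of type $(0,0,0,\dots)$ (except $p$, if char$(D)=p>0$).
In this paper, we give a short proof of this theorem, the case of group rings included,
from textbook commutative algebra. We also show that only one of the two definitions of
``except $p$'' found in the literature makes the theorem true.
\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be an integral domain, and write $X^1(D)$ for the set of its prime ideals of height one.
Then $D$ is called {\em weakly Krull} if

\vspace{.2cm}

(i) $D = \bigcap_{P \in X^1(D)}D_P$, and

(ii) this intersection has {\em finite character}, i.e., no nonzero element of $D$ lies in infinitely many of the primes $P$.

\vspace{.2cm}
\noindent
These domains go back to Anderson, Mott and Zafrullah \cite{amz92}; examples are Krull domains and orders in number fields.
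The same two conditions define weakly Krull monoids, where monoids are always commutative and cancellative.

Let $\Gamma$ be a nonzero torsion-free monoid with quotient group $G$, and let $K$ be the quotient field of $D$.
Anderson, Houston and Zafrullah proved that the polynomial ring $D[X]$ is weakly Krull precisely for the weakly Krull
UMT-domains $D$ \cite[Proposition 4.11]{ahz93}, and Chang raised the corresponding problem for $D[\Gamma]$ \cite[Question 14]{c09}.
For $G$ of type $(0,0,0,\dots)$, Fadinger and Windisch answered it in terms of the heights of certain primes of $D[\Gamma]$
\cite[Theorem 3.7]{fw}. The group ring $K[G]$ was treated by Chang and Oh \cite{co19}, following work of Matsuda on
generalized Krull domains. Finally, Chang, Fadinger and Windisch \cite[Theorem 11, Corollaries 13 and 14]{cfw} showed that
three conditions together are necessary and sufficient: $D$ is a weakly Krull UMT-domain, $\Gamma$ is a weakly Krull UMT-monoid,
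and $G$ is of type $(0,0,0,\dots)$ (except $p$, if char$(D)=p>0$).

Their proof is the only one known to us. It draws on the description of the maximal $t$-ideals of $D[\Gamma]$,
the ideal theory of a graded Nagata ring, the content formula for integrally closed graded domains,
localization and primary decomposition in weakly Krull domains, the characterization of UMT-domains in
\cite[Theorem 1.5]{fgh98}, and the theorem of Chang and Oh.

In this paper, we prove the whole theorem without quoting any of these results. There are two main steps.
First, both UMT conditions are forced by one observation: if $X^g-c$ divides $f$, then it divides the part of $f$
supported on each coset of $\Z g$ (Lemma \ref{height}). This requires no hypothesis on $K[G]$.
Second, when a prime Laurent polynomial over an algebraically closed field splits over a larger group of exponents,
its distinct prime factors all have the same support up to translation. Their number therefore divides the difference of its largest and
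smallest exponents (Lemma \ref{count}). This settles $K[G]$ in all characteristics at once.
The sources of the ideas that we reuse are named next to the statements concerned.

Two points in the statement need care. The hypothesis $\Gamma \neq \{0\}$ is tacit in \cite{cfw}, and ``except $p$'' has to be
understood as in \cite{co19}, not in the weaker sense adopted in \cite[Section 2.2]{cfw}.
Remark \ref{sharp} shows that the theorem is false otherwise. All references to \cite{cfw} and \cite{fw} are to the arXiv versions.

\section{Definitions and standard facts}

Throughout, $D$, $K$, $\Gamma \neq \{0\}$ and $G$ are as above, and $R = D[\Gamma]$.
We write $\bar{D}$ for the integral closure of $D$ and $\bar{\Gamma} = \{g \in G \mid ng \in \Gamma \text{ for some } n \geq 1\}$.
For prime ideals $P$ of $D$ and $S$ of $\Gamma$, put $\bar{D}_P = \bar{D}_{D \setminus P}$, $\Gamma_S = \Gamma - (\Gamma \setminus S)$, and
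$$\bar{\Gamma}_S = \bar{\Gamma} - (\Gamma \setminus S) = \{g \in G \mid ng \in \Gamma_S \text{ for some } n \geq 1\}.$$
The set of minimal non-empty prime ideals of $\Gamma$ is denoted by $X^1(\Gamma)$.
An empty intersection of localizations means the quotient field or group, so fields and groups are weakly Krull.

\subsection{The $t$-operation and the UMT property}
Let $A$ be a domain or a monoid, written multiplicatively. For a nonzero (resp., non-empty) fractional ideal $I$, let
$I^{-1} = \{x \mid xI \subseteq A\}$ and $I_v = (I^{-1})^{-1}$, and let $I_t$ be the union of the $J_v$ with $J \subseteq I$ finitely generated.
We call $I$ a {\em $t$-ideal} if $I = I_t$, and $t$-Max$(A)$ is the set of maximal members among the $t$-ideals $I \subsetneq A$.
A prime $P$ minimal over a nonzero principal ideal $aA$ is a $t$-ideal. Indeed, if $J \subseteq P$ is finitely generated,
then $sJ^n \subseteq aA$ for some $s \in A \setminus P$ and $n \geq 1$, so $s(J_v)^n \subseteq aA$ and $J_v \subseteq P$.
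In particular, height-one primes are $t$-ideals.

An {\em upper to zero} is a nonzero prime $Q$ of $D[X]$ with $Q \cap D = (0)$, and $D$ is a {\em UMT-domain}
if all uppers to zero belong to $t$-Max$(D[X])$ \cite{hz89}. The monoid $\Gamma$ is a {\em UMT-monoid} if, for every
$S \in t$-Max$(\Gamma)$, the monoid $\bar{\Gamma}_S$ is a valuation monoid, i.e., contains $g$ or $-g$ for each $g \in G$
\cite[Definition 2]{cfw}.

\subsection{Types of groups} \label{types}
The group $G$ is {\em of type $(0,0,0,\dots)$} if each nonzero $g \in G$ is divisible by only finitely many positive integers.
It is {\em of type $(0,0,0,\dots)$ except $p$} if each nonzero $g \in G$ is divisible by only finitely many primes,
and by only finitely many powers of each prime $q \neq p$ (\cite{co19}; see \cite[Remark 1]{cfw}). Put
$$\mathcal{N}(g) = \{n \geq 1 \mid g \in nG \text{ and } n \neq 0 \text{ in } K\}.$$
Then, in either characteristic, the condition on $G$ in the theorem says that $\mathcal{N}(g)$ is finite for all $g \neq 0$.

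\subsection{Semigroup rings} \label{rings}
Fix a total order on $G$ compatible with addition. A {\em monomial} is an element $aX^{\alpha}$ with $a \neq 0$.
The {\em terms} of $f \in K[G]$ are the monomials occurring in it, ordered by their exponents.
Leading terms and lowest terms are multiplicative, so the units of $K[G]$ are its monomials.
Inverting the monomials of $R$ gives $K[G]$.

For prime ideals $P$ of $D$ and $S$ of $\Gamma$, let $P[\Gamma]$ (resp., $D[S]$) consist of the elements of $R$ with all coefficients in $P$
(resp., all exponents in $S$). These are prime ideals, with factor rings $(D/P)[\Gamma]$ and $D[\Gamma \setminus S]$. Let
$$\mathcal{M} = \{P[\Gamma] \mid P \in X^1(D)\} \cup \{D[S] \mid S \in X^1(\Gamma)\}.$$
If a prime $Q$ of $R$ contains a monomial $aX^{\alpha}$, then it contains $a$ or $X^{\alpha}$. Hence it contains $P[\Gamma]$ for
$P = Q \cap D \neq (0)$, or $D[S]$ for $S = \{\beta \mid X^{\beta} \in Q\} \neq \emptyset$.
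Since $P[\Gamma]$ contains no $X^{\alpha}$ and $D[S] \cap D = (0)$, we obtain the following (cf. \cite[Lemma 3.1]{fw}).
\begin{enumerate}
\item[(a)] A height-one prime of $R$ that contains a monomial belongs to $\mathcal{M}$. The other height-one primes of $R$
correspond to those of $K[G]$, with the same localizations.
\item[(b)] A prime of $R$ properly contained in a member of $\mathcal{M}$ contains no monomial.
\end{enumerate}

\subsection{Results used without proof}
Besides unique factorization in Laurent polynomial rings over a field, we use lying over, going up and incomparability
for integral extensions \cite[Theorem 44]{kap}, going down for flat extensions \cite[Theorem 9.5]{mat}, and the
{\em $u,u^{-1}$ lemma} \cite[Theorem 67]{kap}: if $V$ is an integrally closed local domain and a nonzero element $c$ of its
quotient field is a root of a polynomial over $V$ with a unit coefficient, then $c \in V$ or $c^{-1} \in V$.

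\section{Height-one primes; Preliminary results}

In this section, we reduce the problem to the ring $K[G]$ and the heights of the members of $\mathcal{M}$.
The first lemma is well known (cf. \cite[Lemma 2.1]{amz92}).

\begin{lemma} \label{family}
Let $A$ be a domain or a monoid and $\mathcal{P} \subseteq X^1(A)$. If $A = \bigcap_{P \in \mathcal{P}} A_P$ and this intersection has
finite character, then $\mathcal{P} = X^1(A) = t\text{-}\mathrm{Max}(A)$. In particular, $A$ is weakly Krull.
\end{lemma}

\begin{proof}
Let $I \subseteq A$ be a $t$-ideal contained in no member of $\mathcal{P}$. Choose a nonzero $a \in I$ and, for each of the finitely many
$P \in \mathcal{P}$ containing $a$, an element of $I \setminus P$. These elements generate an ideal $J$ contained in no member of $\mathcal{P}$.
Then $J^{-1} \subseteq \bigcap_{P \in \mathcal{P}} A_P = A$, so $I \supseteq J_v = A$.
Thus, every proper $t$-ideal lies in a member of $\mathcal{P}$. The assertion follows because height-one primes are pairwise incomparable $t$-ideals.
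\end{proof}

The next proof is the classical leading term argument for zero-divisors in polynomial rings and graded modules (cf. \cite{mccoy}).

\begin{lemma} \label{terms}
If $P$ and $S$ are prime ideals of $D$ and $\Gamma$, respectively, then
$K[G] \cap R_{P[\Gamma]} \subseteq D_P[G]$ and $K[G] \cap R_{D[S]} \subseteq K[\Gamma_S]$.
\end{lemma}

\begin{proof}
Let $\fp$ be $P[\Gamma]$ or $D[S]$, let $0 \neq f \in K[G] \cap R_{\fp}$, and put $I = \{h \in R \mid hf \in R\}$.
It suffices to find a monomial in $I \setminus \fp$.

Let $0 \neq h \in I$, and let $u$ and $v$ be the leading terms of $h$ and $f$. Then $uv \in R$, so $f' = uf - uv$ again satisfies $hf' \in R$,
and it has fewer terms than $f$. By induction on the number of terms, $u^nf \in R$ for some $n$.
Applying this to powers, we see that $\sqrt{I}$ contains the leading term of each of its nonzero elements, and hence all of its terms.
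Since $I \nsubseteq \fp$, some element of $I$ has a term outside $\fp$, and a power of this term lies in $I \setminus \fp$.
\end{proof}

If $F$ is a finitely generated subgroup of $G$, then $F \cong \Z^r$, so $K[F]$ is a UFD.
The ring $K[G]$ is the directed union of these subrings and is free over each of them.

\begin{lemma} \label{group}
\begin{enumerate}
\item Let $F$ be a finitely generated subgroup of $G$, and let $Q$ be a prime of $K[G]$ minimal over a nonzero $f \in K[F]$.
Then $Q \cap K[F]$ is generated by a prime factor of $f$, and $\hgt(Q) = 1$.
\item $K[G] = \bigcap_{Q \in X^1(K[G])} K[G]_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By going down, $Q \cap K[F]$ is minimal over $f$, so it is generated by a prime factor of $f$ and has height one.
This remains true when $F$ is enlarged, while a chain of primes $(0) \subsetneq Q' \subsetneq Q$ would stay strict in $K[F]$ for large $F$.
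Hence, $\hgt(Q) = 1$.

(2) An element of the quotient field outside $K[G]$ has the form $h/f$, where $h$ and $f$ are coprime in some $K[F]$ and $f$ is a nonunit of $K[G]$.
Let $Q$ be a prime of $K[G]$ minimal over $f$. By (1), $\hgt(Q) = 1$ and $h \notin Q$, so $h/f \notin K[G]_Q$.
\end{proof}

We now get a direct proof of the reduction in \cite[Theorem 3.7]{fw} and \cite[Corollary 7]{cfw}.

\begin{proposition} \label{global}
$R$ is weakly Krull if and only if $D$, $\Gamma$ and $K[G]$ are weakly Krull and every member of $\mathcal{M}$ has height one.
\end{proposition}

\begin{proof}
$(\Rightarrow)$ Let $\mathcal{P} = \{P \in X^1(D) \mid \hgt(P[\Gamma]) = 1\}$ and $Q \in X^1(R)$.
By (a), either $Q = P[\Gamma]$ with $P \in \mathcal{P}$, and then $D_P \subseteq R_Q$, or $Q \cap D = (0)$, and then $K \subseteq R_Q$.
Hence, $\bigcap_{P \in \mathcal{P}} D_P \subseteq K \cap R = D$, and this intersection inherits finite character from $R$.
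By Lemma \ref{family}, $D$ is weakly Krull and $\mathcal{P} = X^1(D)$.

Likewise, let $\mathcal{S} = \{S \in X^1(\Gamma) \mid \hgt(D[S]) = 1\}$. Each $Q \in X^1(R)$ equals $D[S]$ with $S \in \mathcal{S}$
or contains no $X^{\alpha}$. So if $g \in \bigcap_{S \in \mathcal{S}} \Gamma_S$, then $X^g$ lies in every $R_Q$, whence $g \in \Gamma$.
As before, $\Gamma$ is weakly Krull and $\mathcal{S} = X^1(\Gamma)$.
Finally, $K[G]$ satisfies (i) by Lemma \ref{group}(2) and inherits (ii) from $R$ by (a).

$(\Leftarrow)$ An element of $R$ with a term $aX^{\alpha}$ lies in $P[\Gamma]$ only if $a \in P$, and in $D[S]$ only if $\alpha \in S$.
So (a) shows that $R$ satisfies (ii). Now let $f \in R_Q$ for all $Q \in X^1(R)$. Then $f \in K[G]$ by (a).
Since $\mathcal{M} \subseteq X^1(R)$, Lemma \ref{terms} shows that the coefficients of $f$ lie in $\bigcap_{P \in X^1(D)} D_P = D$
and its exponents in $\bigcap_{S \in X^1(\Gamma)} \Gamma_S = \Gamma$. Thus, $f \in R$.
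\end{proof}

\section{The characterization of weakly Krull semigroup rings}

We first decide which members of $\mathcal{M}$ have height one. For weakly Krull $K[G]$, this is done in \cite[Lemmas 9 and 10]{cfw}.
Our proof of $(\Leftarrow)$ condenses the argument given there, and the idea of testing with a binomial in $(\Rightarrow)$ is also from \cite{cfw}.
Sorting terms by cosets takes the place of the content formula and of primary decomposition.

\begin{lemma} \label{height}
Let $P \in X^1(D)$ and $S \in X^1(\Gamma)$.
\begin{enumerate}
\item $\hgt(P[\Gamma]) = 1$ if and only if $\bar{D}_P$ is a Pr\"ufer domain.
\item $\hgt(D[S]) = 1$ if and only if $\bar{\Gamma}_S$ is a valuation monoid.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fp = P[\Gamma]$ in case (1) and $\fp = D[S]$ in case (2).

$(\Rightarrow)$ Suppose that the condition on the right fails. In case (1), there are a prime $M$ of $\bar{D}$ over $P$
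and a nonzero $c \in K$ with $c, c^{-1} \notin \bar{D}_M$; let $g \in G$ be any nonzero element.
In case (2), choose $g \in G$ with $g, -g \notin \bar{\Gamma}_S$, and let $c = 1$. We claim that
$$(X^g - c)K[G] \cap R \subseteq \fp.$$
Let $aX^{\alpha}$ be a term of an element $f$ of the left side. The terms of $f$ with exponent in $\alpha + \Z g$ add up to
$X^{\alpha}\varphi(X^g)$, where $\varphi \in D[Y, Y^{-1}]$ has constant term $a$.
Multiplication by $X^g - c$ respects the cosets of $\Z g$, so $\varphi(c) = 0$.
In case (1), the $u,u^{-1}$ lemma for $\bar{D}_M$ gives $a \in M \cap D = P$.
In case (2), $\varphi$ must have a second term, so $\alpha + ng \in \Gamma$ for some integer $n \neq 0$;
since $ng \notin \Gamma_S$, we get $\alpha \in S$. This proves the claim.

Hence, $X^g - c$ lies in a prime of $K[G]$ disjoint from the multiplicative set $R \setminus \fp$.
Its contraction to $R$ is a nonzero prime inside $\fp$ that contains no monomial. Thus, $\hgt(\fp) \geq 2$.

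$(\Leftarrow)$ Let $Q \subseteq \fp$ be a prime and $0 \neq f \in Q$. By (b), it suffices to show that $Q$ contains a monomial.
Lift $Q \subseteq \fp$ to primes $Q' \subseteq \fq$ of the integral extension $\bar{D}[\bar{\Gamma}]$ of $R$, and put
$M = \fq \cap \bar{D}$ and $T = \{\beta \in \bar{\Gamma} \mid X^{\beta} \in \fq\}$.
The prime $M[\bar{\Gamma}]$ in case (1), or $\bar{D}[T]$ in case (2), contains $\fp$ and is contained in $\fq$.
So it equals $\fq$ by incomparability.

Inverting the monomials outside $\fq$ therefore gives the ring $B = \bar{D}_M[G]$ (resp., $B = K[\bar{\Gamma}_T]$),
and the prime $\fq B$ contains all terms of its elements. By assumption, $\bar{D}_M$ is a valuation domain
(resp., $\bar{\Gamma}_T \supseteq \bar{\Gamma}_S$ is a valuation monoid), so some term $u$ of $f$ divides all the others in $B$.
Then $f/u \in B$ has the term $1$, so $f/u \notin \fq B$, and a fortiori $f/u \notin Q'B$. Thus, $u \in Q'B \cap R = Q$.
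\end{proof}

\begin{theorem} \label{main} \cite[Theorem 11]{cfw}
Let $D$ be an integral domain with quotient field $K$, and let $\Gamma \neq \{0\}$ be a torsion-free monoid with quotient group $G$.
The following are equivalent.
\begin{enumerate}
\item $D[\Gamma]$ is weakly Krull.
\item $D$, $\Gamma$ and $K[G]$ are weakly Krull, $D$ is a UMT-domain, and $\Gamma$ is a UMT-monoid.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{global} and Lemma \ref{height}, (1) holds if and only if $D$, $\Gamma$ and $K[G]$ are weakly Krull,
$\bar{D}_P$ is Pr\"ufer for all $P \in X^1(D)$, and $\bar{\Gamma}_S$ is a valuation monoid for all $S \in X^1(\Gamma)$.
For weakly Krull $\Gamma$, the last condition is the UMT property by Lemma \ref{family}.
It remains to show that a weakly Krull domain $D$ is UMT if and only if $\bar{D}_P$ is Pr\"ufer for all $P \in X^1(D)$.
This is a special case of \cite[Theorem 1.5]{fgh98}, but it also follows by taking $\Gamma = \N_0$ above.

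Indeed, if all $\bar{D}_P$ are Pr\"ufer, then $D[X]$ is weakly Krull, because $\N_0$ is a weakly Krull valuation monoid and $K[\Z]$ is a PID.
Uppers to zero have height one, so they are maximal $t$-ideals by Lemma \ref{family}.
Conversely, let $D$ be UMT and $P \in X^1(D)$. By (b), $P[X]$ is minimal over any nonzero element of $P$, so it is a $t$-ideal.
Again by (b), a nonzero prime $Q \subsetneq P[X]$ would be an upper to zero, hence a maximal $t$-ideal, which is impossible.
Thus, $\hgt(P[X]) = 1$, and $\bar{D}_P$ is Pr\"ufer by Lemma \ref{height}.
\end{proof}

We turn to $K[G]$. For a nonzero element $f$ of a group ring of $G$ over a field, let the {\em width} $w(f) \in G$ be its largest exponent
minus its smallest exponent. Then $w(fh) = w(f) + w(h)$, and $w(f) = 0$ only if $f$ is a unit.
Comparing factors by multiplying the variables by roots of unity, as in the next proof, is a device of Ritt \cite{ritt} and Gourin \cite{gourin}.
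As far as we recall, a count of conjugate factors also underlies Gilmer and Parker's theorem on factorial group rings \cite{gp74},
and we claim no novelty for this idea.

\begin{lemma} \label{count}
Let $L$ be an algebraic closure of $K$, let $E \subseteq F$ be finitely generated subgroups of $G$, and let $\pi$ be a prime element of $L[E]$.
Then the number of non-associated prime factors of $\pi$ in $L[F]$ belongs to $\mathcal{N}(w(\pi))$.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic of $L$ if it is positive, and $p = 1$ otherwise. Call an element {\em normalized} if its lowest term is $1$.
Each nonzero element has exactly one normalized associate, and we may assume that $\pi$ is normalized.
The abelian group $A = \Hom(F/E, L^{\times})$ acts on the ring $L[F]$ by $X^{\alpha} \mapsto \chi(\alpha + E)X^{\alpha}$ for $\chi \in A$.
This action fixes $L[E]$ and preserves widths and normalized elements, so it permutes the normalized prime factors of $\pi$.
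Let $\{h_1, \dots, h_m\}$ be one orbit and $h = h_1 \cdots h_m$.

Since $h$ is fixed by $A$, the classes of its exponents in $F/E$ are killed by all $\chi \in A$.
Now $F/E$ is a direct sum of cyclic groups and $L$ has roots of unity of every order prime to $p$, so these classes have $p$-power order.
Hence, $h^q \in L[E]$ for some power $q$ of $p$. Also, $h^q$ divides $\pi^q$ in $L[F]$, and so in $L[E]$
(discard the terms of the cofactor with exponent outside $E$). Thus, $h^q = \pi^j$ for some $j \geq 1$.
By unique factorization in $L[F]$, $e = q/j$ is an integer and $\pi = (h_1 \cdots h_m)^e$.
So $m$ is the number in question, and
$$w(\pi) = m e\, w(h_1) \in mG.$$
Finally, $x \mapsto x^p$ is an automorphism of $L^{\times}$, so $A = A^p$. As $m$ is the order of a finite quotient of $A$, it is prime to $p$.
\end{proof}

The following result is due to Chang and Oh \cite[Corollaries 3.2 and 4.3]{co19}.
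Our proof of $(\Rightarrow)$ extends the familiar argument for $G = \mathbb{Q}$ (see \cite[Example 3.8]{fw}, which follows \cite{c09}).

\begin{proposition} \label{groupring}
$K[G]$ is weakly Krull if and only if $\mathcal{N}(g)$ is finite for all nonzero $g \in G$.
\end{proposition}

\begin{proof}
$(\Rightarrow)$ Suppose that $g \neq 0$ and $\mathcal{N}(g)$ is infinite. This set is closed under least common multiples, so it contains
integers $n$ with arbitrarily many divisors. For $n \in \mathcal{N}(g)$, the cyclotomic polynomials give
$$X^g - 1 = \prod_{d \mid n} \Phi_d(X^{g/n}).$$
The factors are nonunits, so each lies in a height-one prime by Lemma \ref{group}(1).
They are pairwise comaximal because $Y^n - 1$ is separable over $K$. Thus, $X^g - 1$ lies in infinitely many height-one primes.

$(\Leftarrow)$ By Lemma \ref{group}(2), only (ii) has to be checked. Let $0 \neq f \in K[E]$ with $E \subseteq G$ a finitely generated subgroup,
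let $L$ be an algebraic closure of $K$, and let $\pi_1, \dots, \pi_r$ be the prime factors of $f$ in $L[E]$.
Suppose that $f$ lies in $n$ distinct height-one primes of $K[G]$. Their contractions to $K[F]$ are distinct for some finitely generated
$F \supseteq E$, so $f$ has $n$ non-associated prime factors in $K[F]$ by Lemma \ref{group}(1).
These remain pairwise coprime nonunits in the flat extension $L[F]$. Hence, Lemma \ref{count} gives
$n \leq \sum_{i=1}^r \max \mathcal{N}(w(\pi_i))$, a bound that does not depend on $F$.
\end{proof}

Theorem \ref{main}, Proposition \ref{groupring} and Section \ref{types} now give the full characterization.

\begin{corollary} \label{full} \cite[Corollaries 13 and 14]{cfw}
Let $D$ be an integral domain of characteristic $0$ (resp., $p > 0$), and let $\Gamma \neq \{0\}$ be a torsion-free monoid with quotient group $G$.
Then $D[\Gamma]$ is weakly Krull if and only if the following three conditions hold.
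\begin{enumerate}
\item $D$ is a weakly Krull UMT-domain.
\item $\Gamma$ is a weakly Krull UMT-monoid.
\item $G$ is of type $(0,0,0,\dots)$ (resp., of type $(0,0,0,\dots)$ except $p$).
\end{enumerate}
\end{corollary}

We end with the two examples announced in the introduction.

\begin{remark} \label{sharp}
{\em (1) The hypothesis $\Gamma \neq \{0\}$ cannot be dropped. For a field $k$, the ring $D = k + Yk(Z)[[Y]]$ is one-dimensional, local and
integrally closed, but not a valuation domain. So $D[\{0\}] = D$ is weakly Krull, although $D$ is not a UMT-domain.

\vspace{.1cm}
(2) In \cite[Section 2.2 and Remark 1]{cfw}, the requirement that only finitely many primes divide $g$ is replaced by the weaker one that
infinitely many primes fail to divide $g$. With that definition, Corollary \ref{full} is false in characteristic $p$.
Let $\Sigma$ be an infinite set of primes that omits $p$ and infinitely many other primes, and let
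$\Gamma = G = \sum_{q \in \Sigma} \frac{1}{q}\Z \subseteq \mathbb{Q}$.
A nonzero $g \in G$ is divisible by only finitely many primes outside $\Sigma$ and by only finitely many powers of each prime,
so the weaker condition holds. The field $\mathbb{F}_p$ and the group $G$ are trivially weakly Krull and UMT.
But $\Sigma \subseteq \mathcal{N}(1)$, so $\mathbb{F}_p[G]$ is not weakly Krull by Proposition \ref{groupring}.
This does not affect \cite[Theorem 11]{cfw} or the case of characteristic zero.}
\end{remark}

\end{document}
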